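# The Cheeger constant of an arbitrary connected Lie group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peyerimhoff and Samiou showed that the Cheeger constant of a simply connected solvable Lie group is the norm of the linear form tr ad. Polymerakis extended this to amenable groups and showed that these satisfy $\lambda_0=h^2/4$. We give a formula for the Cheeger constant of every connected Lie group with any left-invariant metric, and hence of every homogeneous Riemannian manifold. We then classify all left-invariant metrics with $\lambda_0=h^2/4$. For $\widetilde{SL}(2,\mathbb R)$ we determine $h$ by an explicit scalar differential equation, and we show that no semialgebraic formula for it exists.

## 1. Introduction

Let $G$ be a connected Lie group with a left-invariant Riemannian metric. Let $X_1,\dots,X_n$ be an orthonormal basis of its Lie algebra $\mathfrak g$, and put $\chi(X)=\operatorname{tr}\operatorname{ad}X$. For a complete Riemannian manifold $\mathcal M$ and $1\le p<\infty$, set
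$$h_p(\mathcal M)=p\inf_{0\ne\varphi\in C_c^\infty(\mathcal M)}\frac{\|\nabla\varphi\|_p}{\|\varphi\|_p}.$$
By the Federer–Fleming theorem, $h_1$ is the Cheeger constant $h=\inf \operatorname{area}(\partial\Omega)/\operatorname{vol}(\Omega)$, taken over smooth relatively compact domains. With this convention $h=0$ for compact $\mathcal M$. Also $h_2=2\sqrt{\lambda_0}$, where $\lambda_0$ is the bottom of the spectrum. Cheeger's inequality reads $h_1\le h_2$.

### Previous results

- Hoke [Ho] proved, for simply connected $G$, that $h(G)=0$ if and only if $G$ is amenable and unimodular.
- Peyerimhoff and Samiou [PS] proved that $h(G)=\max_{|X|=1}\operatorname{tr}\operatorname{ad}X=|\chi|$ for simply connected solvable $G$. This covers symmetric spaces of noncompact type; see also Wang [Wa].
- Polymerakis [Po] proved that $h(G)=2\sqrt{\lambda_0(G)}=|\chi|$ for every connected amenable $G$. To my knowledge this is the most general formula available.
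- For homogeneous manifolds diffeomorphic to $\mathbb R^3$, Meeks, Mira, Pérez and Ros [M1, M2] proved that $h/2$ is the critical mean curvature. They also proved that constant mean curvature spheres exist exactly for mean curvatures of absolute value greater than $h/2$. The formula of [PS] gives this threshold except for $\widetilde{SL}(2,\mathbb R)$, an exception pointed out in [MPT].

### New results

Divide $G$ by its radical, then by the centre of the quotient, and then by the compact simple factors. This gives a surjection $\pi:G\to S$ with amenable kernel, where $S$ is semisimple, centre-free and without compact factors. The group $S$ is trivial exactly when $G$ is amenable.

Let $S=KAN$ be an Iwasawa decomposition and $P=MAN$ the minimal parabolic subgroup. The Furstenberg boundary $B=S/P$ is a compact connected manifold on which $G$ acts. Each $X\in\mathfrak g$ defines a vector field $\xi\mapsto\frac d{dt}\big|_0\exp(tX)\xi$ on $B$, again denoted by $X$. For a smooth positive probability density $\nu$ on $B$, define $\mu_\nu:B\to\mathfrak g^*$ by
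$$\mu_\nu(\xi)(X)=\operatorname{tr}\operatorname{ad}X-(\operatorname{div}_\nu X)(\xi).$$

**Theorem A.** *For every connected Lie group with a left-invariant metric,*
$$h(G)=\inf_\nu\int_B\ \max_{|X|=1}\big(\operatorname{tr}\operatorname{ad}X-\operatorname{div}_\nu X\big)\,d\nu
=\sup_V\ \min_B\ \sum_{i=1}^n\big(X_iV_i+\chi(X_i)V_i\big),$$
*where $V$ ranges over the smooth maps $B\to\mathbb R^n$ with $|V|\le1$. More generally, for $1\le p<\infty$,*
$$h_p(G)=\inf_\nu\|\mu_\nu\|_{L^p(\nu)}. \tag{1}$$
*Moreover $h(G)\ge|\chi|$, with equality if and only if $G$ is amenable.*

If $G$ is amenable, then $B$ is a point and we recover the formulas of [PS] and [Po].

The second theorem determines exactly how far the identity $\lambda_0=h^2/4$ extends. Call the metric **adapted** if there is a Cartan decomposition $\mathfrak s=\mathfrak k\oplus\mathfrak p$ with the following properties, where $\pi_*X_i=U_i+Y_i$ with $U_i\in\mathfrak k$ and $Y_i\in\mathfrak p$:

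- (a) $\sum_iY_i\otimes Y_i$ is $\operatorname{Ad}(K)$-invariant;
- (b) $\sum_i[U_i,Y_i]=0$;
- (c) $\sum_i\chi(X_i)Y_i=0$.

Condition (a) says that $G\to S/K$ is a Riemannian submersion for a symmetric metric on $S/K$. Given (a), conditions (b) and (c) together say that the fibres are minimal and that the gradient of the modular function is tangent to them. Let $\rho$ be the half-sum of the positive restricted roots, with multiplicities. We write $|\rho|$ for its norm in that symmetric metric.

**Theorem B.** *For a connected Lie group with a left-invariant metric, the following are equivalent:*

1. $\lambda_0(G)=h(G)^2/4$;
2. $h_p(G)=h_2(G)$ *for some* $p\ne2$;
3. *the metric is adapted.*

*In that case $h_p(G)=\sqrt{|\chi|^2+4|\rho|^2}$ for all $1\le p<\infty$.*

Now let $\mathfrak g\cong\mathfrak{sl}(2,\mathbb R)$. By Milnor [Mi], every inner product has an orthonormal basis with
$$[X_2,X_3]=\tfrac{bc}aX_1,\qquad[X_3,X_1]=\tfrac{ca}bX_2,\qquad[X_1,X_2]=-\tfrac{ab}cX_3,$$
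where $a,b,c>0$, and all such triples occur. Put
$$e(\theta)=\sqrt{a^2\sin^2\theta+b^2\cos^2\theta},\quad \ell(\theta)=\sqrt{a^2\cos^2\theta+b^2\sin^2\theta+c^2},\quad E(a,b)=\frac1{2\pi}\int_0^{2\pi}e\,d\theta .$$

**Theorem C.** *For these metrics, $h(G)$ is the largest $t$ for which*
$$y'=\frac{\sqrt{a^2b^2+c^2e^2}}{\ell^2}\sqrt{1-y^2}-\frac t\ell \tag{2}$$
*has a $2\pi$-periodic solution with $|y|<1$. It satisfies*
$$\frac{c}{\sqrt{c^2+(a-b)^2}}\,E(a,b)\le h(G)\le E(a,b). \tag{3}$$
*The equality $\lambda_0=h^2/4$ holds if and only if $a=b$. The function $(a,b,c)\mapsto h(G)$ is not semialgebraic.*

Together with [M2], this determines the existence threshold for constant mean curvature spheres in the remaining three-dimensional case.

The last assertion explains why Theorem A is variational. By the Tarski–Seidenberg theorem, any formula built from the structure constants by algebraic operations and extrema over finite-dimensional semialgebraic sets is semialgebraic. So no formula of that kind, which includes the one in [PS], can hold for all Lie groups.

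**Corollary D.**

1. *Let $\mathcal M=G/C$ be a homogeneous Riemannian manifold, with $G$ connected and $C$ compact. Give $\mathfrak g$ an $\operatorname{Ad}(C)$-invariant inner product for which $G\to\mathcal M$ is a Riemannian submersion. Then $h_p(\mathcal M)=h_p(G)$ for all $p$. Thus Theorem A computes $h(\mathcal M)$, and Theorem B decides whether $\lambda_0(\mathcal M)=h(\mathcal M)^2/4$.*
2. *Let $G$ be semisimple with finite centre, and let $h_{\rm vol}$ be its exponential volume growth rate. If the metric is adapted, then $h=2\sqrt{\lambda_0}=h_{\rm vol}$. Otherwise $h<2\sqrt{\lambda_0}<h_{\rm vol}$.*

The proof of Theorem A pushes functions down to a quotient by an amenable group and lifts them back with almost invariant cut-offs. This method goes back to Brooks [Br]. For $p=2$, reductions of this kind are due to Saloff-Coste and Woess [SW] and to Polymerakis [Po], and I claim no novelty for that case of (1). Most of the work lies in Theorem B.

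## 2. Conventions

Inversion is an isometry between the left-invariant and right-invariant metrics defined by the same inner product on $\mathfrak g$. **In Sections 2–4 we use the right-invariant metric.** Its volume $dg$ is a right Haar measure.

On each of $G$, $S$ and $B$, write $Xf(x)=\frac d{dt}\big|_0f(\exp(tX)x)$. On $G$ and $S$ these operators commute with right translations. Identify $\mathfrak g$ and $\mathfrak g^*$ with $\mathbb R^n$, and put
$$\nabla f=(X_if)_i,\qquad DV=\sum_i\big(X_i+\chi(X_i)\big)V_i,\qquad L=\sum_iX_i^2,\qquad Z=\sum_i\chi(X_i)X_i .$$
Let $\delta=\det\operatorname{Ad}$. Then $\nabla\log\delta=\chi$, and $\delta^{-1}dg$ is a left Haar measure. Integration by parts gives
$$\int_Gf\,DV\,dg=-\int_G\langle\nabla f,V\rangle\,dg\quad(f\in C^1_c(G)),\qquad \int_BDV\,d\nu=\int_B\langle\mu_\nu,V\rangle\,d\nu. \tag{4}$$

Define $H:S\to\mathfrak a$ by $s\in Ke^{H(s)}N$, and let $\nu_K$ be the $K$-invariant probability measure on $B$. For $\nu=f\nu_K$, put
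$$J_\nu(s)=f(sP)e^{-2\rho H(s)}.$$
This is the value of $s^*\nu/\nu_K$ at the base point of $B$. Hence $X\log J_\nu(s)=(\operatorname{div}_\nu X)(sP)$, that is,
$$\mu_\nu=\chi-\nabla\log J_\nu. \tag{5}$$

We regard functions on $B$ or $S$ as functions on $G$. The closed subgroup $Q=\pi^{-1}(P)$ is amenable, and $B=G/Q$. With a suitably normalized left Haar measure $dx$ on $Q$, integration along the fibres of $G\to B$ gives
$$\int_GF\,J_\nu\,\delta^{-1}dg=\int_B\int_QF(gx)\,dx\,d\nu(gQ). \tag{6}$$

## 3. Proof of Theorem A

**Lemma 1.** *Given $p\ge1$ and $\varepsilon>0$, there is $0\le\psi\in C_c^\infty(G)$ such that, for all $g\in G$,*
$$1-\varepsilon\le\|\psi(g\,\cdot)\|_{L^p(Q)}\le1,\qquad\|(\nabla\psi)(g\,\cdot)\|_{L^p(Q)}\le\varepsilon .$$
*If $p=1$, the first norm equals $1$.*

*Proof.* Choose a compact set $\Gamma$ with $\Gamma Q=G$. Take a nonnegative function in $C_c^\infty(G)$ that is positive on $\Gamma$, and divide it by its integral along the fibres. This gives $0\le\beta\in C_c^\infty(G)$ with $\int_Q\beta(gx)dx=1$ for all $g$. In particular $\int_Q\nabla\beta(gx)dx=0$.

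Amenability of $Q$ is equivalent to Reiter's property [Pa]. So for any $\varepsilon'>0$ there is $0\le\zeta\in C_c(Q)$ with $\|\zeta\|_p=1$ and $\|\zeta(x^{-1}\cdot)-\zeta\|_p\le\varepsilon'$ for all $x$ in the compact set $Q\cap\Gamma^{-1}\operatorname{supp}\beta$.

Put $\psi(g)=\int_Q\beta(gx)\zeta(x^{-1})dx$. For $y\in Q$,
$$\psi(gy)=\int_Q\beta(gx)\zeta(x^{-1}y)\,dx,\qquad\nabla\psi(gy)=\int_Q\nabla\beta(gx)\big(\zeta(x^{-1}y)-\zeta(y)\big)dx .$$
The norms in the lemma depend only on $gQ$, so we may take $g\in\Gamma$. Minkowski's inequality gives
$$\|\psi(g\,\cdot)\|_p\le1,\qquad\|\psi(g\,\cdot)-\zeta\|_p\le\varepsilon',\qquad\|\nabla\psi(g\,\cdot)\|_p\le C\varepsilon',$$
with $C$ independent of $\zeta$. Choose $\varepsilon'$ small. For $p=1$, Fubini's theorem gives $\|\psi(g\,\cdot)\|_1=1$. ∎

**The upper bound in (1).** Given $\nu$, put $\varphi=(J_\nu/\delta)^{1/p}\psi$. By (5),
$$p\nabla\varphi=(J_\nu/\delta)^{1/p}(p\nabla\psi-\psi\mu_\nu).$$
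By (6) and Lemma 1, $\|\varphi\|_p\ge1-\varepsilon$ and $p\|\nabla\varphi\|_p\le\|\mu_\nu\|_{L^p(\nu)}+p\varepsilon$. Let $\varepsilon\to0$.

**The lower bound in (1).** By smoothing $|\varphi|$, it suffices to consider $0\le\varphi\in C_c^\infty(G)$ with $\|\varphi\|_p=1$. Put $R=p\|\nabla\varphi\|_p$. The push-forward $m$ of $\varphi^pdg$ to $B$ is a probability measure with a $C^1$ density. For smooth $V:B\to\mathbb R^n$, (4) and Hölder's inequality give
$$\int_BDV\,dm=-p\int_G\varphi^{p-1}\langle\nabla\varphi,V\rangle\,dg\le R\,\|V\|_{L^{p'}(m)}.$$
The same inequality holds for $\nu_K$, with $R_0=\|\mu_{\nu_K}\|_{L^p(\nu_K)}$ in place of $R$. For $\nu=(1-\varepsilon)m+\varepsilon\nu_K$, another application of Hölder's inequality yields
$$\int_B\langle\mu_\nu,V\rangle\,d\nu\le\big((1-\varepsilon)R^p+\varepsilon R_0^p\big)^{1/p}\|V\|_{L^{p'}(\nu)} .$$
Hence $\|\mu_\nu\|^p_{L^p(\nu)}\le(1-\varepsilon)R^p+\varepsilon R_0^p$. Approximate the positive density $\nu$ in $C^1$ by smooth ones and let $\varepsilon\to0$. This proves (1). In particular, $h_p(G)$ is nondecreasing in $p$.

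**The dual formula.** For any Borel probability measure $m$ on $B$, put
$$\mathcal I(m)=\sup_{|V|\le1}\int_BDV\,dm .$$
By (4) and (1), $\inf_m\mathcal I(m)\le h$. We show that $h\le\mathcal I(m)$ for every $m$.

Take $\psi$ from Lemma 1 with $p=1$. Define a compactly supported probability measure $\tilde m$ on $G$ by $\int F\,d\tilde m=\int_B\int_Q(F\psi)(gx)\,dx\,dm(gQ)$. Given a smooth $\tilde V:G\to\mathbb R^n$ with $|\tilde V|\le1$, put $V(gQ)=\int_Q(\psi\tilde V)(gx)dx$. Then $|V|\le1$, and
$$DV(gQ)=\int_Q\big(\psi D\tilde V+\langle\nabla\psi,\tilde V\rangle\big)(gx)\,dx .$$
Therefore $\int D\tilde V\,d\tilde m\le\mathcal I(m)+\varepsilon$.

This inequality, for all $\tilde V$, passes to right translates of $\tilde m$. It therefore passes to the right convolution of $\tilde m$ with a smooth compactly supported probability density. That convolution is $f\,dg$ with $0\le f\in C_c^\infty(G)$ and $\int f\,dg=1$. By (4), $h\le\int|\nabla f|\,dg\le\mathcal I(m)+\varepsilon$.

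Thus $h=\min_m\mathcal I(m)$. The minimum exists by weak compactness and lower semicontinuity. The pairing $\int DV\,dm$ is bilinear, and is continuous in $m$ on a compact convex set. The minimax theorem gives
$$h=\sup_V\min_m\int_B DV\,dm=\sup_V\min_BDV .$$

**The equality $h=|\chi|$.** Constant maps $V$ give $h\ge|\chi|$, and equality holds when $B$ is a point. Conversely, suppose $h=|\chi|$, and let $m$ minimize $\mathcal I$. Take $X\in\ker\chi$, $f\in C^\infty(B)$ and $V=\chi+tfX$. Then
$$|\chi|^2+t\int_BXf\,dm=\int_BDV\,dm\le|\chi|\,\|V\|_\infty=|\chi|^2+O(t^2).$$
So $\int Xf\,dm=0$. Since $\ker\chi\supset[\mathfrak g,\mathfrak g]$ maps onto $\mathfrak s$, the measure $m$ is $S$-invariant. Then $m=\nu_K$, and $J_{\nu_K}=e^{-2\rho H}$ is constant. Hence $S$ is trivial. ∎

## 4. Proof of Theorem B

The implication 1 ⇒ 2 is trivial. If $S$ is trivial, every metric is adapted and the theorem follows from (1). So assume $S\ne\{e\}$.

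### 4.1 Adapted metrics

Assume (a), and give $K\backslash S$ the symmetric metric whose dual at the base point is $\sum Y_i\otimes Y_i$. Let $f$ be a left $K$-invariant smooth function on $S$. Then $U_if=0$, and so $X_i^2f=Y_i^2f-[U_i,Y_i]f$. The minus sign arises because the fields are right-invariant. The curves $t\mapsto K\exp(tY_i)s$ are geodesics, so $\sum Y_i^2f$ is the Laplacian of $f$ on $K\backslash S$.

For $\lambda\in\mathfrak a^*$, the function $\lambda H$ on $K\backslash S$ has gradient of norm $|\lambda|$ and Laplacian $(2\rho,\lambda)$. These are the standard formulas in horospherical coordinates. With $T=\sum[U_i,Y_i]\in\mathfrak p$, we obtain
$$|\nabla(\lambda H)|^2=|\lambda|^2,\qquad L(\lambda H)=(2\rho,\lambda)-T(\lambda H). \tag{7}$$

If (b) and (c) also hold, then $T=0$ and $ZH=0$. So $\mu=\mu_{\nu_K}=\chi+\nabla(2\rho H)$ satisfies
$$|\mu|^2=D\mu=|\chi|^2+4|\rho|^2 .$$
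Theorem A, with $V=\mu/|\mu|$ and $\nu=\nu_K$, gives $|\mu|\le h_1\le h_p\le|\mu|$. This proves 3 ⇒ 1 and the stated value of $h_p$.

It remains to prove 2 ⇒ 3. We construct a map $u:S\to\mathfrak a$ that satisfies the same differential identities as $H$ does in the adapted case. We then show that $u$ is itself an Iwasawa projection.

### 4.2 Standard facts

Let $W$ be the Weyl group. For $\lambda\in\mathfrak a^*$, put
$$I(\lambda)=\{f\in C^\infty(S):f(sman)=e^{-(\lambda+\rho)(\log a)}f(s)\}.$$

For a simple root $\alpha$ we use the following notation.

- $r_\alpha$ is the reflection in $\alpha$, and $H_\alpha$ is the multiple of the coroot with $\alpha(H_\alpha)=1$.
- $S_\alpha=K_\alpha A_\alpha N_\alpha$ is the connected rank-one subgroup generated by the root spaces $\mathfrak s_{\pm\alpha},\mathfrak s_{\pm2\alpha}$.
- $w_\alpha\in K_\alpha$ represents $r_\alpha$, and $\bar N_\alpha=w_\alpha^{-1}N_\alpha w_\alpha$.
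- $d_\alpha=\dim\mathfrak s_\alpha+2\dim\mathfrak s_{2\alpha}=2\rho(H_\alpha)$.

The parabolic subgroups $P_\alpha=K_\alpha P=PK_\alpha$ generate $S$. Consequently $M$ and the $K_\alpha$ generate $K$. If $\lambda\perp\alpha$, then $\lambda H$ is right $S_\alpha$-invariant.

We also use the following results.

**(F1)** A real second-order elliptic operator with smooth coefficients on a closed connected manifold has a positive eigenfunction. Any two positive eigenfunctions are proportional. This is the Krein–Rutman theorem together with the strong maximum principle. It applies to $L-2tZ$ on $I(\lambda)=e^{-(\lambda+\rho)H}C^\infty(B)$, because the $X_i$ span every tangent space of $B$.

**(F2)** [Kn, Ch. VII] If $\lambda(H_\alpha)>0$, then $\mathcal A_\alpha f(s)=\int_{N_\alpha}f(snw_\alpha)\,dn$ converges for $f\in I(\lambda)$. It defines a map $I(\lambda)\to I(r_\alpha\lambda)$ that commutes with the left actions of $S$ and $\mathfrak s$.

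**(F3)** [H1, Ch. IX, Thm. 3.8] For suitable Euclidean norms on $\mathfrak s_{-\alpha}$ and $\mathfrak s_{-2\alpha}$,
$$e^{2\alpha H(\exp(U+U'))}=(1+|U|^2)^2+|U'|^2\qquad(U\in\mathfrak s_{-\alpha},\ U'\in\mathfrak s_{-2\alpha}).$$
In particular, $n\mapsto\alpha H(nw_\alpha)$ is nonnegative and proper on $N_\alpha$, and it vanishes only at $n=e$.

**(F4)** [H2, Ch. I, §5] Let $\Psi$ be continuous on $S_\alpha$, with $\Psi(xm\exp(tH_\alpha)n)=e^{-d_\alpha t}\Psi(x)$ for $m\in M\cap S_\alpha$ and $n\in N_\alpha$. With suitably normalized Haar measures,
$$\int_{K_\alpha}\Psi(yk)\,dk=\int_{\bar N_\alpha}\Psi(\bar n)\,d\bar n\qquad\text{for all }y\in S_\alpha .$$

### 4.3 The minimizer for $p=2$

By (F1), choose $0<\phi\in I(0)$ with $L\phi=-\kappa\phi$. Normalize it so that $\phi^2=J_\nu$ for a probability density $\nu$. Put $\sigma=2\nabla\log\phi$ and $\mu=\mu_\nu=\chi-\sigma$. For smooth $\omega:B\to\mathbb R^n$, define
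$$\operatorname{Div}\omega=\sum_iX_i\omega_i+\langle\sigma,\omega\rangle=D\omega-\langle\mu,\omega\rangle .$$
Then $\int f\operatorname{Div}\omega\,d\nu=-\int\langle\nabla f,\omega\rangle\,d\nu$. The elliptic operator $\operatorname{Div}\nabla$ on $C^\infty(B)$ has the constants as kernel and the functions of $\nu$-mean zero as image.

The eigenvalue equation reads $\operatorname{Div}\sigma=\frac12|\sigma|^2-2\kappa$. Since $\operatorname{Div}\chi=\langle\sigma,\chi\rangle$, it follows that
$$|\mu|^2+2\operatorname{Div}\mu=|\chi|^2+4\kappa. \tag{8}$$
For any probability density $\nu'=f^2\nu$ with $f>0$, we get
$$\int|\mu_{\nu'}|^2d\nu'=\int|f\mu-2\nabla f|^2d\nu=|\chi|^2+4\kappa+4\int|\nabla f|^2d\nu. \tag{9}$$
So $h_2^2=|\chi|^2+4\kappa=\|\mu\|^2_{L^2(\nu)}$.

**From now on assume that $h_p=h_2$ for some $p\neq2$.** We claim that $\|\mu\|_{L^p(\nu)}=\|\mu\|_{L^2(\nu)}$.

If $p<2$, this follows from $h_p\le\|\mu\|_p\le\|\mu\|_2=h_2$.

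If $p>2$, a minimizing sequence $f_k^2\nu$ in (1) is also minimizing for the exponent $2$. By (9) and the Poincaré inequality, $f_k\to1$ and $\nabla f_k\to0$ in $L^2$, and almost everywhere along a subsequence. Fatou's lemma gives $\|\mu\|_p\le h_p=\|\mu\|_2$, and the claim follows.

By the equality case of Hölder's inequality, $|\mu|$ is constant. With (8), we conclude that
$$|\mu|\equiv h_2,\qquad\operatorname{Div}\mu=0. \tag{10}$$

### 4.4 Weyl symmetry

For $z=(\lambda,t)\in\mathfrak a^*\times\mathbb R$, let
$$\Omega(z)=\{\nabla v+t\chi:\ v\in\lambda H+C^\infty(B)\}\subset C^\infty(B,\mathbb R^n).$$
This affine space contains a unique $\omega_z$ with $\operatorname{Div}\omega_z=0$, and $\omega_z$ is linear in $z$. Put $q(z)=\int|\omega_z|^2d\nu$. Let $W$ act on the first component of $z$.

**Lemma 2.** *The form $q$ is $W$-invariant. So is the set of $z$ for which $|\omega_z|$ is constant on $B$.*

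*Proof.* Put $\mathcal R(\eta)=|\eta|^2-\operatorname{Div}\eta$. For $\eta=\nabla v+t\chi\in\Omega(z)$ we have $\phi e^{-v}\in I(\lambda)$, and direct differentiation gives
$$\frac{(L-2tZ)(\phi e^{-v})}{\phi e^{-v}}=\mathcal R(\eta)-\kappa-t^2|\chi|^2 .$$
By (F1), there is a unique $\eta_z\in\Omega(z)$ for which $\mathcal R(\eta_z)$ is a constant. Call this constant $\Lambda(z)$.

The operator $\mathcal A_\alpha$ sends a positive eigenfunction to a positive eigenfunction with the same eigenvalue. So $\Lambda(r_\alpha\lambda,t)=\Lambda(\lambda,t)$ when $\lambda(H_\alpha)>0$. The case $\lambda(H_\alpha)<0$ follows by exchanging $\lambda$ and $r_\alpha\lambda$, and the case $\lambda(H_\alpha)=0$ is trivial. Thus $\Lambda$ is $W$-invariant.

Every $\eta\in\Omega(z)$ has the form $\eta_z+\nabla f$ with $f\in C^\infty(B)$. Evaluating at a minimum and at a maximum of $f$ gives
$$\min_B\mathcal R(\eta)\le\Lambda(z)\le\max_B\mathcal R(\eta). \tag{11}$$
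Now solve $\operatorname{Div}\nabla f=|\omega_z|^2-q(z)$. Then
$$\mathcal R(\varepsilon\omega_z+\varepsilon^2\nabla f)=\varepsilon^2q(z)+O(\varepsilon^3)$$
uniformly on $B$. By (11), $q(z)=\lim_{\varepsilon\to0}\varepsilon^{-2}\Lambda(\varepsilon z)$. So $q$ is $W$-invariant.

Finally, $\omega_z$ is orthogonal in $L^2(\nu)$ to $\nabla C^\infty(B)$. Hence
$$\Lambda(z)=\int|\eta_z|^2d\nu=q(z)+\int|\eta_z-\omega_z|^2d\nu .$$
Thus $\Lambda(z)=q(z)$ if and only if $\eta_z=\omega_z$, which holds if and only if $|\omega_z|$ is constant. This proves the second assertion. ∎

**Lemma 3.** *Let $v\in\lambda H+C^\infty(B)$, and suppose that $e^{-v}$ is an eigenfunction of $L$. Then $v$ is right $S_\alpha$-invariant for every simple root $\alpha\perp\lambda$.*

*Proof.* The space $e^{-\lambda H}C^\infty(S/P_\alpha)$ consists of the right $S_\alpha$-invariant elements of $I(\lambda-\rho)$. It is preserved by $L$. By (F1) on $S/P_\alpha$, it contains a positive eigenfunction. By uniqueness in $I(\lambda-\rho)$, this eigenfunction is a multiple of $e^{-v}$. ∎

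By linearity, we can write $\omega_{(\lambda,0)}=\nabla(\lambda u)$ for a smooth map $u:S\to\mathfrak a$ with
$$u(sman)=u(s)+\log a .$$
The map $u$ is determined up to an additive constant.

**Proposition 4.** *There is a symmetric bilinear form $(\cdot,\cdot)$ on $\mathfrak a^*$ such that, for all $\lambda$ and everywhere on $S$,*
$$|\nabla(\lambda u)|^2=(\lambda,\lambda),\qquad L(\lambda u)=(2\rho,\lambda),\qquad Zu=0. \tag{12}$$
*In particular, every $e^{-\lambda u}$ is an eigenfunction of $L$.*

*Proof.* By (5) and (10), $\omega_{(2\rho,1)}=\mu$ has constant norm. Fix $\xi\in B$. By Lemma 2, the polynomial $F(\lambda)=|\omega_{(\lambda,1)}(\xi)|^2$, of degree at most two, is constant on the orbit $W(2\rho)$.

We claim that $F$ is $W$-invariant. The polynomial $F-F\circ r_\alpha$ vanishes on $\alpha^\perp$, so it equals $\lambda(H_\alpha)F_1(\lambda)$ with $F_1$ affine. Since $\rho$ is regular, $F_1$ vanishes on $W(2\rho)$. This orbit spans $\mathfrak a^*$ affinely, because it contains $2\rho$ and all its images under simple reflections. So $F_1=0$, which proves the claim.

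The linear part of $F$ must therefore vanish. Write $S=\prod S_j$ as a product of simple groups, and correspondingly $B=\prod B_j$ and $\lambda=\sum\lambda_j$. The Weyl group of $S_j$ acts irreducibly on $\mathfrak a_j^*$. With $\omega_*=\omega_{(0,1)}$ and the Killing norm $\|\cdot\|$, we obtain
$$\langle\nabla(\lambda u),\omega_*\rangle=0,\qquad|\nabla(\lambda u)|^2=\sum_jc_j(\xi)\|\lambda_j\|^2. \tag{13}$$

Since $\mu=\nabla(2\rho u)+\omega_*$, the equation $\operatorname{Div}\omega_*=0$ becomes $D\omega_*=|\omega_*|^2$. Writing $\omega_*=\chi+\nabla f$ with $f\in C^\infty(B)$, this says
$$Lf-\langle\omega_*,\nabla f\rangle=0 .$$
By the strong maximum principle, $f$ is constant. Hence $\omega_*=\chi$, and (13) gives $Zu=0$. The equation $\operatorname{Div}\nabla(\lambda u)=0$ now reads
$$L(\lambda u)=\langle\nabla(2\rho u),\nabla(\lambda u)\rangle. \tag{14}$$

It remains to show that each $c_j$ is constant. By (13) and (14), $Le^{-2\rho_ju}=0$. By Lemma 3, $\rho_ju$ is right invariant under $S_\alpha$ for every simple root $\alpha$ of the other factors. These subgroups generate the other factors. So $c_j$ depends only on the $B_j$-coordinate. The sum $\sum_jc_j\|2\rho_j\|^2=h_2^2-|\chi|^2$ is constant, and hence so is each $c_j$. ∎

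### 4.5 Rank-one subgroups

Fix a simple root $\alpha$. Write $v=\alpha u$, $w=w_\alpha$, $d=d_\alpha$ and $a_t=\exp(tH_\alpha)$. By Proposition 4 and Lemma 3,
$$u(sx)-u(s)\in\mathbb RH_\alpha\qquad(s\in S,\ x\in S_\alpha). \tag{15}$$

Let $\gamma>0$. By (F1) and (F2), $\mathcal A_\alpha e^{-(\gamma\alpha+\rho)u}$ is a positive multiple of $e^{-(-\gamma\alpha+\rho)u}$. Since $\rho-\frac d2\alpha\perp\alpha$, (15) lets us cancel the factor $e^{-(\rho-\frac d2\alpha)u(s)}$. This leaves
$$\int_{N_\alpha}e^{-(\gamma+d/2)v(snw)}dn=C(\gamma)\,e^{(\gamma-d/2)v(s)}. \tag{16}$$

For fixed $s$, the function $x\mapsto v(sx)-\alpha H(x)$ descends to $B$ and is therefore bounded. By (F3), $n\mapsto v(snw)$ attains its minimum. Take the $(\gamma+d/2)$-th root of (16) and let $\gamma\to\infty$. Since $L^r$ norms converge to the supremum norm, $\min_nv(snw)+v(s)$ is independent of $s$.

The simple roots form a basis of $\mathfrak a^*$. So, after adding a constant vector to $u$, we may assume for all simple $\alpha$ simultaneously that
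$$\min_{n\in N_\alpha}\alpha u(snw_\alpha)=-\alpha u(s)\qquad(s\in S). \tag{17}$$
This is the analogue of the antipodality condition for Möbius metrics used by Biswas [Bi]. We combine it with a balancing argument in the spirit of Hersch's trick.

**Lemma 5.** *If $u(s)=u(sw_\alpha)=0$, then $u(sk)=0$ for all $k\in K_\alpha$.*

*Proof.* For $x\in S_\alpha$, put
$$f(x)=e^{-(d+2)v(sx)},\qquad\Phi(x)=\int_{K_\alpha}f(xk)\,dk .$$
Apply (F4) to $\Psi(x')=f(xx')e^{2\alpha H(a_{-t}x')}$ with $y=a_t$. This gives
$$\Phi(xa_t)=\int_{\bar N_\alpha}f(x\bar n)\,e^{2\alpha H(a_{-t}\bar n)}d\bar n .$$
For $\bar n=\exp(U+U')$ we have $a_{-t}\bar n=\exp(e^tU+e^{2t}U')a_{-t}$. So (F3) gives
$$e^{2\alpha H(a_{-t}\bar n)}=e^{-2t}+2|U|^2+e^{2t}\big(|U|^4+|U'|^2\big).$$
Hence $\Phi(xa_t)=e^{-2t}F_-(x)+F_0(x)+e^{2t}F_+(x)$, with finite nonnegative coefficients.

By (16) with $\gamma=d/2+2$, and since $w^2\in M$,
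$$F_-(x)=\int_{\bar N_\alpha}f(x\bar n)\,d\bar n=Ce^{2v(sxw)}$$
for a constant $C>0$. The identity $\Phi(xa_t)=\Phi(xwa_{-t})$ gives $F_+(x)=F_-(xw)$. Therefore
$$\Phi(xa_t)=Ce^{-2t}e^{2v(sxw)}+F_0(x)+Ce^{2t}e^{2v(sx)}. \tag{18}$$

By (18) and the decomposition $S_\alpha=K_\alpha A_\alpha K_\alpha$, the positive function $\Phi$ is proper. Let $y\in S_\alpha$ be a minimum point. For each $k\in K_\alpha$, the function $t\mapsto\Phi(yka_t)$ has a minimum at $t=0$. Differentiating (18) gives
$$v(syk)=v(sykw)\qquad(k\in K_\alpha). \tag{19}$$

Let $v_0=\min_{k\in K_\alpha}v(syk)$. By (17) and (19), $v(syk)=v(sykw)\ge-v(syk)$ for all $k$. So $v_0\ge0$.

On the other hand, for $n\in N_\alpha$, the Iwasawa decomposition of $knw$ gives
$$v(syknw)=v(syk')+\alpha H(nw)\ge v_0$$
for some $k'\in K_\alpha$. Minimizing over $n$ and using (17), we get $-v(syk)\ge v_0$. Thus $0\le v_0\le v(syk)\le-v_0$, and $v$ vanishes on $syK_\alpha$. Consequently
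$$v(sx)=\alpha H(y^{-1}x)\qquad(x\in S_\alpha).$$

Write $y^{-1}=k_1a_tn$. The hypothesis $v(s)=0$ gives $t=0$. Then $v(sw)=0$ gives $\alpha H(nw)=0$, so $n=e$ by (F3). Hence $v(sk)=0$ for all $k\in K_\alpha$, and (15) finishes the proof. ∎

### 4.6 From rank one to $S$

**Proposition 6.** *There is $s_0\in S$ with $u(s_0x)=H(x)$ for all $x\in S$.*

*Proof.* Put $\tau_\alpha(s)=\alpha u(sw_\alpha)+\alpha u(s)$. By (15) and (17),
$$u(sw_\alpha)=r_\alpha u(s)+\tau_\alpha(s)H_\alpha,\qquad\tau_\alpha\ge0,\qquad\min_{n\in N_\alpha}\tau_\alpha(sn)=0. \tag{20}$$

Let $r_1\cdots r_l$ be a reduced word for the longest element $w_0$ of $W$. Let $\alpha_j$ be the corresponding simple roots, and put $w_j=w_{\alpha_j}$ and $\dot w_0=w_1\cdots w_l$. Define
$$\Sigma=\{s\in S:u(s)=u(s\dot w_0)=0\}.$$
A different reduced word changes $\dot w_0$ by an element of $M$, so $\Sigma$ does not depend on the word. Since $\dot w_0$ normalizes $M$ and $\dot w_0^2\in M$, we have $\Sigma M=\Sigma=\Sigma\dot w_0$.

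*The set $\Sigma$ is nonempty.* Start from $s=\exp(-u(e))$, which satisfies $u(s)=0$. By (20), we can choose $n_j\in N_{\alpha_j}$ successively so that $u(sn_1w_1\cdots n_jw_j)=0$. The roots $r_1\cdots r_{j-1}\alpha_j$ are positive. So $n_1w_1\cdots n_lw_l=n\dot w_0$ with $n\in N$, and $sn\in\Sigma$.

*The set $\Sigma$ is right $K_\alpha$-invariant.* Let $s\in\Sigma$. Iterating (20) gives
$$0=u(s\dot w_0)=\sum_{j=1}^l\tau_{\alpha_j}(sw_1\cdots w_{j-1})\;r_l\cdots r_{j+1}H_{\alpha_j}.$$
The roots $r_l\cdots r_{j+1}\alpha_j$ are positive, so $\rho$ is positive on each vector $r_l\cdots r_{j+1}H_{\alpha_j}$. The coefficients are nonnegative, so they all vanish. In particular $u(sw_1)=0$.

Any simple reflection can begin a reduced word for $w_0$. Hence Lemma 5 shows that $u=0$ on $\Sigma K_\alpha$ for every simple $\alpha$.

For $k\in K_\alpha$ we have $k\dot w_0=\dot w_0k'$ with $k'\in K_{\alpha'}$, where $\alpha'=-w_0\alpha$ is simple. Since $s\dot w_0\in\Sigma$, we also get $u(sk\dot w_0)=0$. So $sk\in\Sigma$.

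Since $M$ and the $K_\alpha$ generate $K$, any $s_0\in\Sigma$ satisfies $u=0$ on $s_0K$. The proposition follows from the Iwasawa decomposition. ∎

### 4.7 End of the proof

The identities (12) are preserved by right translations. They therefore hold for
$$x\mapsto u(xs_0)=H(s_0^{-1}xs_0).$$
Up to the identification $\operatorname{Ad}(s_0)$, this is the Iwasawa projection of the decomposition conjugated by $s_0$. After conjugating, we may thus assume that (12) holds with $u=H$. Define $U_i$ and $Y_i$ using the corresponding Cartan decomposition.

Let $\mathcal K$ be the Killing form of $\mathfrak s$, and let $\lambda^\sharp\in\mathfrak a$ be the Killing dual of $\lambda$. If $X\in\mathfrak s$ has $\mathfrak p$-component $Y$, then
$$X(\lambda H)(k)=\mathcal K\big(Y,\operatorname{Ad}(k)\lambda^\sharp\big)\qquad(k\in K). \tag{21}$$
This holds because $dH_e$ is the Killing-orthogonal projection onto $\mathfrak a$. Recall also that $\mathfrak p=\operatorname{Ad}(K)\mathfrak a$.

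The first identity in (12) says that $\sum_i\mathcal K(Y_i,\operatorname{Ad}(k)\lambda^\sharp)^2$ is independent of $k$. This is (a). Now (7) applies. Comparing it with (12), the two bilinear forms on $\mathfrak a^*$ agree, and $T(\lambda H)=0$ for all $\lambda$. By (21), $T=0$, which is (b). Finally, $ZH=0$ and (21) give (c). The metric is adapted. ∎

## 5. Proof of Theorem C

Here $\chi=0$ and $B=\mathbb R/2\pi\mathbb Z$. Put $\mathbf v=(a\cos\theta,\,b\sin\theta,\,c)$. The fields $\mathbf v_i\partial_\theta$ generate the Möbius action on the circle. They satisfy the given bracket relations with the opposite sign, as the fields of a left action must. So we may take $X_i=\mathbf v_i\partial_\theta$ on $B$. Theorem A becomes
$$h=\inf_{f>0}\frac{\int_0^{2\pi}|(f\mathbf v)'|\,d\theta}{\int_0^{2\pi}f\,d\theta}=\sup_{|V|\le1}\ \min_\theta\ \mathbf v\cdot V', \tag{22}$$
with $f$ and $V$ smooth and $2\pi$-periodic.

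**The differential equation.** We have $|\mathbf v|=\ell$. Put
$$\omega=|(\mathbf v/\ell)'|=\frac{|\mathbf v\times\mathbf v'|}{\ell^2}=\frac{\sqrt{a^2b^2+c^2e^2}}{\ell^2}.$$
Let $\mathcal T$ be the set of $t>0$ for which (2) has a $2\pi$-periodic solution with $|y|<1$. For such a solution, and with $r=f\ell$, the Cauchy–Schwarz inequality gives
$$|(f\mathbf v)'|=\sqrt{r'^2+\omega^2r^2}\ \ge\ yr'+\omega r\sqrt{1-y^2}=(yr)'+tf. \tag{23}$$
Integrating, we get $t\le h$ for all $t\in\mathcal T$.

If $0<t<\min\omega\ell$, the right side of (2) is positive at $y=0$ and negative at some $y=y_1<1$, for all $\theta$. The period map then sends $[0,y_1]$ into itself and has a fixed point. So $\mathcal T\ne\emptyset$.

At an extremum of a periodic solution, $\sqrt{1-y^2}=t/(\omega\ell)$. Thus periodic solutions stay uniformly away from $\pm1$ as $t$ approaches $t_*=\sup\mathcal T$. By the Arzelà–Ascoli theorem, $t_*\in\mathcal T$. Let $y$ be a corresponding solution.

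The derivative of the period map at $y(0)$ is
$$\exp\Big(-\int_0^{2\pi}\frac{\omega y}{\sqrt{1-y^2}}\,d\theta\Big).$$
If it differed from $1$, the implicit function theorem would give periodic solutions for some $t>t_*$. So the integral vanishes, and $r(\theta)=\exp\int_0^\theta\omega y/\sqrt{1-y^2}$ is periodic. This $r$ gives equality in (23). Hence $h=t_*$.

**The bounds (3).** Taking $f=1$ in (22) gives $h\le E$. For the lower bound, put
$$g_1=\frac{(a^2-b^2)\sin\theta\cos\theta}{e},\qquad g_2=\int_0^\theta(E-e),\qquad V=\Big(\frac{a\sin\theta}e,\ -\frac{b\cos\theta}e,\ \frac{g_2-g_1}c\Big).$$
Then $\mathbf v\cdot V=g_2$ and $\mathbf v'\cdot V=-e$. So $\mathbf v\cdot V'=g_2'+e=E$.

By Cauchy–Schwarz, $e\ge(a+b)|\sin\theta\cos\theta|$, so $|g_1|\le|a-b|$. The function $g_2$ vanishes at multiples of $\pi/2$ and satisfies $|g_2'|\le|a-b|$, so $|g_2|\le\frac\pi4|a-b|$. Since $e$ is monotone between consecutive multiples of $\pi/2$, both $g_1$ and $g_2$ have the sign of $(a-b)\sin2\theta$. Hence $|g_2-g_1|\le|a-b|$, and
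$$|V|^2\le1+(a-b)^2/c^2 .$$
Rescaling $V$ and applying (22) gives (3).

**Equality in Cheeger's inequality.** If $a=b$, the decomposition $\mathfrak k=\mathbb RX_3$, $\mathfrak p=\operatorname{span}(X_1,X_2)$ shows that the metric is adapted.

Conversely, suppose that the metric is adapted. Write $\mathfrak k=\mathbb RU$ and $U_i=t_iU$. Since $\operatorname{ad}U$ is invertible on $\mathfrak p$, condition (b) gives $\sum t_iY_i=0$. So $\sum X_i\otimes X_i$ has no mixed terms, and by (a) it is $K$-invariant. The Killing form therefore has a double positive eigenvalue relative to the metric. Its eigenvalues are $2a^2$, $2b^2$ and $-2c^2$, so $a=b$. Theorem B gives the assertion.

**No semialgebraic formula.** By (3), $\lim_{c\to\infty}h(1,b,c)=E(1,b)$. If $h$ were semialgebraic, then so would be $b\mapsto E(1,b)$, by the Tarski–Seidenberg theorem. The classical expansion of the complete elliptic integral of the second kind gives
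$$E(1,b)-\frac2\pi\sim\frac{b^2}\pi\log\frac1b\qquad(b\to0^+).$$
But a semialgebraic function that is nonzero near $0^+$ is asymptotic to a constant times a rational power of $b$. This is a contradiction. ∎

## 6. Proof of Corollary D

1. The fibres of $G\to\mathcal M$ have constant finite volume. Lifting test functions therefore gives $h_p(G)\le h_p(\mathcal M)$.

   Conversely, $C$ acts on $G$ from the right by isometries. For $\varphi\in C_c^\infty(G)$, put $\bar\varphi(g)=(\int_C|\varphi(gx)|^pdx)^{1/p}$, using the Haar probability measure of $C$. This function is Lipschitz, compactly supported and $C$-invariant, and $\|\bar\varphi\|_p=\|\varphi\|_p$. By Minkowski's inequality,
   $$|\nabla\bar\varphi|^p(g)\le\int_C|\nabla\varphi|^p(gx)\,dx$$
   almost everywhere. Hence $h_p(\mathcal M)\le h_p(G)$.

2. For $\gamma>h_{\rm vol}$, truncations of $\exp(-\gamma\operatorname{dist}(e,\cdot)/p)$ show that $h_p\le\gamma$. So $h_1\le h_2\le h_3\le h_{\rm vol}$. If the metric is not adapted, Theorem B gives $h_1<h_2<h_3$.

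   If it is adapted, then $G\to S/K$ is a Riemannian submersion with compact, mutually isometric fibres. So $h_{\rm vol}(G)=h_{\rm vol}(S/K)=2|\rho|$. Since $\chi=0$, Theorem B shows that this equals $h_1$ and $h_2$. ∎
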